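\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ques}{Question}
\newcommand{\N}{\mathbb{N}}

\title{The exact Ramsey upper density of every infinite graph factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a finite graph. We determine the largest upper density that can be guaranteed for a monochromatic infinite $F$-factor in a 2-edge-coloring of the complete graph on $\N$. It is an explicit algebraic function of the minimum of $|N(I)|/|I|$ over the non-empty independent sets $I$ of $F$. For instance, it equals $(21+\sqrt{12})/33=0.74133\dots$ for the triangle, and $n/(2n-2)$ for $K_n$ with $n\geq 4$.

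The proof has two parts. We show that Lamaison's upper bound is tight for every $F$, which answers a question of Balogh and Lamaison. We then solve the optimization problem in terms of which that bound is stated, which proves a conjecture of Lamaison.
\end{abstract}

\section{Introduction}

We write $K_\N$ for the complete graph whose vertices are the positive integers. The upper density of a set $S\subseteq\N$ is $\bar d(S)=\limsup_{n\to\infty}|S\cap[n]|/n$, and the upper density of a subgraph of $K_\N$ is that of its vertex set.

\begin{defi}
The Ramsey upper density $\rho(H)$ of a countably infinite graph $H$ is the supremum of all $d$ for which each coloring $E(K_\N)\to\{R,B\}$ has a monochromatic copy of $H$ of upper density at least $d$.
\end{defi}

The first graph to be studied from this point of view was the infinite path $P_\infty$. Following work of Erd\H{o}s and Galvin~\cite{ErdGal}, DeBiasio and McKenney~\cite{BiaKen}, and Lo, Sanhueza-Matamala and Wang~\cite{LoSanWan}, it was shown by Corsten, DeBiasio, Lamaison and Lang~\cite{CDLL} that $\rho(P_\infty)=(12+\sqrt8)/17$. Other graphs were investigated systematically by Lamaison~\cite{Lam} and by Corsten, DeBiasio and McKenney~\cite{CorBiaKen}.

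This paper is about the infinite $F$-factor $\omega\cdot F$, that is, the disjoint union of countably many copies of a finite graph $F$ with at least one vertex. Put
\[\lambda(F)=\min\left\{\frac{|N(I)|}{|I|}: I\neq\emptyset\text{ is independent in }F\right\}.\]
The known bounds on $\rho(\omega\cdot F)$ involve a function $f$, which was introduced in~\cite{Lam} through an optimization problem.

\begin{defi}\label{deff}
For $\gamma\in(-1,1)$, $t>0$ and a continuous $g:[0,\infty)\to\mathbb{R}$, let
\[\Gamma^{\pm}_\gamma(g,t)=\min\{x\geq 0:\gamma x\pm g(x)\geq t\},\]
with $\min\emptyset=\infty$. Let
\[h(\gamma)=\inf_g\ \limsup_{t\to\infty}\frac{\Gamma^+_\gamma(g,t)+\Gamma^-_\gamma(g,t)}{t},\]
where $g$ ranges over the 1-Lipschitz functions with $g(0)=0$. Set $f(0)=1$ and, for $\lambda>0$,
\[f(\lambda)=1-\left(\frac{2\lambda}{(1+\lambda)^2}\,h\!\left(\frac{\lambda-1}{\lambda+1}\right)+\frac{2\lambda}{1+\lambda}\right)^{-1}.\]
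\end{defi}

Lamaison~\cite{Lam} proved that
\begin{equation}\label{func}
\frac{x+1}{2x+1}\leq f(x)\leq\varphi(x):=
\begin{cases}
\dfrac{2x^2+3x+7+2\sqrt{x+1}}{4x^2+4x+9}&\text{if }0\leq x<3,\\[3mm]
\dfrac{x+1}{2x}&\text{if }x\geq3.
\end{cases}
\end{equation}
He showed that $f=\varphi$ on $[0,1]$, and conjectured that $f=\varphi$ everywhere. The next theorem collects the best previous results on factors that we know of. The first two items are due to Lamaison, and the last two to Balogh and Lamaison.

\begin{theo}[\cite{Lam,BalLam}]\label{previous}
Let $F$ be a finite graph.
\begin{enumerate}[label=(\roman*)]
\item\label{oldupp} $\rho(\omega\cdot F)\leq f(\lambda(F))$.
\item\label{olddouble} $\rho(\omega\cdot F)\geq f(|N(I)|/|I|)$ whenever $I\neq\emptyset$ and both $I$ and $N(I)$ are independent in $F$.
\item\label{oldalpha} $\rho(\omega\cdot F)\geq f\left(|V(F)|/\alpha(F)-1\right)$.
\item $\rho(\omega\cdot K_3)=f(2)\geq 1-1/\sqrt7=0.62203\dots$
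\end{enumerate}
\end{theo}

Two gaps remain. First, the lower bounds meet the upper bound when $\lambda(F)$ is attained by an independent set that has maximum size or has an independent neighborhood, but in general they can be far from it. For example, take a clique on $r^2$ vertices and add $r$ new vertices, each adjacent just to the two ends of one fixed edge. Every vertex is in a triangle, so \ref{olddouble} does not apply. As $r\to\infty$, the bound in \ref{oldalpha} tends to $1/2$, whereas the bound in \ref{oldupp} tends to $1$. Balogh and Lamaison~\cite[Question~1]{BalLam} asked whether \ref{oldupp} is always tight. We show that it is.

\begin{theo}\label{mainfac}
Let $F$ be a finite graph. Every red-blue coloring of $E(K_\N)$ contains a monochromatic copy of $\omega\cdot F$ with upper density at least $f(\lambda(F))$. Hence $\rho(\omega\cdot F)=f(\lambda(F))$.
\end{theo}

The second gap is that $f(x)$ was not known for $x>1$, so that even for cliques and odd cycles the density had not been evaluated. We close it by proving Lamaison's conjecture.

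\begin{theo}\label{mainf}
$f(x)=\varphi(x)$ for every $x\geq0$.
\end{theo}

In particular this provides the closed-form improvement on the lower bound in \eqref{func} sought in \cite[Question~2]{BalLam}, although by a method other than the one proposed there. Together, the two theorems settle the problem for all factors.

\begin{cor}\label{explicit}
Every finite graph $F$ satisfies $\rho(\omega\cdot F)=\varphi(\lambda(F))$. In particular:
\begin{itemize}
\item $\rho(\omega\cdot K_3)=\dfrac{21+\sqrt{12}}{33}$, and $\rho(\omega\cdot K_n)=\dfrac{n}{2n-2}$ for all $n\geq4$.
\item $\rho(\omega\cdot C_{2n+1})=\dfrac{12n^2+7n+2+2n\sqrt{2n^2+n}}{17n^2+12n+4}$ for all $n\geq1$.
\end{itemize}
\end{cor}

Theorem~\ref{mainf} also has consequences beyond factors, since \cite{Lam} expresses the density of every locally finite forest in terms of $f$. For instance, it is shown there that the infinite $k$-ary tree has density $f(k)$. This is therefore $(21+\sqrt{12})/33$ for $k=2$, and $(k+1)/(2k)$ for $k\geq3$.

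The two proofs are independent of each other. Apart from Ramsey's theorem, the results that we quote are the upper bound in \eqref{func}, Theorem~\ref{previous}\ref{oldupp} and Lemma~\ref{blackbox} below, all from~\cite{Lam}.

\section{Proof of Theorem \ref{mainfac}}

We follow the general plan of \cite{Lam} and \cite{BalLam}, which is to choose a coloring of the vertices, apply the following lemma, and grow the resulting pieces into copies of $F$. We write $\bar C$ for the color other than $C$.

\begin{lemma}[{\cite[Lemma 2]{Lam}}]\label{blackbox}
Let $r,s$ be positive integers, and let the vertices and edges of $K_\N$ be colored red and blue. There are a color $C$ and a subgraph $W\subseteq K_\N$ with $\bar d(W)\geq f(s/r)$, each of whose components is one of the following:
\begin{itemize}
\item a single vertex of color $C$;
\item a complete bipartite graph with edges of color $C$, whose sides consist of $r$ vertices of color $\bar C$ and $s$ vertices of color $C$.
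\end{itemize}
\end{lemma}

The two sides of a bipartite component are meant to host an independent set $I$ of $F$ and its neighborhood $N(I)$. The second side thus has two jobs: it must contain the edges inside $N(I)$, and it must attach to a copy of the rest of $F$. The vertex coloring in \cite{BalLam} takes care of the first job and the one in \cite{Lam} takes care of the second. The following notion does both.

\begin{defi}
In an edge-colored $K_\N$, a finite set of vertices is $C$-extendable if it is contained in an infinite clique of color $C$. A vertex $v$ is $C$-extendable if $\{v\}$ is.
\end{defi}

Extendable sets are plentiful wherever the opposite color has bounded clique number. The proof iterates an ultrafilter coloring, in the spirit of the coloring of Elekes, Soukup, Soukup and Szentmikl\'ossy~\cite{ESSS} (see also \cite{CorBiaKen,Lam}).

\begin{lemma}\label{extend}
Let $k,s$ be positive integers, let $E(K_\N)$ be colored red and blue, and let $V\subseteq\N$ contain no blue $K_k$. Then there is an integer $m$ such that every subset of $V$ with at least $m$ elements contains a red-extendable set of size $s$.
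\end{lemma}

\begin{proof}
We use induction on $k$. If $V$ is finite, which covers the case $k=1$, take $m=|V|+1$. Otherwise let $\mathcal U$ be a non-principal ultrafilter on $V$. Let $V'$ be the set of those $v\in V$ whose blue neighborhood in $V$ belongs to $\mathcal U$. Finitely many vertices of $V'$ always have a common blue neighbor in $V$, so $V'$ contains no blue $K_{k-1}$. Let $m'$ be given by the induction hypothesis for $V'$. Let $q$ be the Ramsey number of a red $K_s$ versus a blue $K_k$, and set $m=m'+q$.

Consider a subset of $V$ with at least $m$ elements. If $m'$ of them lie in $V'$, we are done. If not, at least $q$ of them lie in $V\setminus V'$, and among these there is a red clique $S$ of size $s$. The red neighborhood in $V$ of each vertex of $S$ belongs to $\mathcal U$, so $S$ has infinitely many common red neighbors in $V$. By Ramsey's theorem these contain an infinite monochromatic clique, which must be red. Hence $S$ is red-extendable.
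\end{proof}

To reach the hypothesis of Lemma~\ref{extend}, we set aside vertices that can be covered whichever color is used in the end. They play the role that bowties have in the argument of Burr, Erd\H{o}s and Spencer~\cite{BurErdSpe}.

\begin{lemma}\label{partition}
Let $k,s$ be positive integers and let $E(K_\N)$ be colored red and blue. There are an integer $m$ and a partition $\N=V_R\cup V_B\cup P_R\cup P_B\cup Z$, with $Z$ finite and some parts possibly empty, such that for each color $C$:
\begin{enumerate}[label=(\alph*)]
\item\label{pa} every vertex of $V_C\cup P_C$ is $C$-extendable;
\item\label{pb} $P_C$ is partitioned into cliques of size $k$ and color $\bar C$;
\item\label{pc} every subset of $V_C$ with at least $m$ elements contains a $C$-extendable set of size $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal family of disjoint infinite monochromatic cliques. By Ramsey's theorem, the set $Z$ of vertices that it misses is finite. Let $A_C$ be the union of the cliques of color $C$ in the family. Inside $A_C$ take a maximal family of disjoint cliques of size $k$ and color $\bar C$, let $P_C$ be its union, and let $V_C=A_C\setminus P_C$. Then \ref{pa} and \ref{pb} hold. Since $V_C$ contains no $K_k$ of color $\bar C$, Lemma~\ref{extend} gives \ref{pc}.
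\end{proof}

By an \emph{$F$-tiling} we mean a finite family of disjoint copies of $F$. A standard argument, versions of which appear in \cite{CDLL,BalLam}, reduces our task to finding such tilings. It is important that the tilings below are not required to lie inside $[n]$.

\begin{lemma}\label{glue}
Let $d>0$ and let $E(K_\N)$ be colored red and blue. Suppose that for every $\epsilon>0$ there are infinitely many $n$ for which some monochromatic $F$-tiling covers at least $(d-\epsilon)n$ vertices of $[n]$. Then there is a monochromatic copy of $\omega\cdot F$ with upper density at least $d$.
\end{lemma}

\begin{proof}
Recursively choose $n_1<n_2<\cdots$ and monochromatic $F$-tilings $\mathcal T_i$ such that $\mathcal T_i$ covers at least $(d-1/i)n_i$ vertices of $[n_i]$ and $n_i\geq i\,|V(F)|\sum_{j<i}|V(\mathcal T_j)|$. Let $\mathcal T_i'$ consist of the members of $\mathcal T_i$ that avoid $\bigcup_{j<i}V(\mathcal T_j)$. The tilings $\mathcal T_i'$ are pairwise vertex-disjoint, and $\mathcal T'_i$ covers at least $(d-2/i)n_i$ vertices of $[n_i]$. Infinitely many of them have the same color. Their union has upper density at least $d>0$, and in particular consists of infinitely many copies of $F$.
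\end{proof}

\begin{proof}[Proof of Theorem \ref{mainfac}]
Let $I$ attain $\lambda(F)$, and write $k=|V(F)|$, $r=|I|$, $s=|N(I)|$ and $d=f(s/r)$. If $s=0$, then $F$ has an isolated vertex $v$. In this case place infinitely many disjoint copies of $F-v$ in an infinite monochromatic clique, leaving infinitely many vertices unused, and distribute the unused vertices of $\N$ one to each copy. This gives density $1$. So assume $s\geq1$.

Take $m$ and the partition from Lemma~\ref{partition}. Fix $\epsilon>0$ and a positive integer $\ell\geq m/\epsilon$. Let $U=V_R\cup V_B$, and give color $C$ to the vertices of $V_C$. If $U$ is infinite, identify it with $\N$ by the increasing bijection, and apply Lemma~\ref{blackbox} with parameters $\ell r$ and $\ell s$. We obtain a color, say red, and a graph $W$ with $V(W)\subseteq U$. For infinitely many $t$, at most $(1-d+\epsilon)t$ of the first $t$ elements of $U$ lie outside $W$. As the $t$-th element of $U$ is at least $t$, there are infinitely many $n$ with
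\begin{equation}\label{missed}
|(U\cap[n])\setminus V(W)|\leq(1-d+\epsilon)n.
\end{equation}
If $U$ is finite, let $W$ be empty. Then \eqref{missed} holds for all large $n$.

Consider a bipartite component of $W$. It has sides $X\subseteq V_B$ and $Y\subseteq V_R$, with $|X|=\ell r$ and $|Y|=\ell s$, and all edges between them are red. Using \ref{pc}, remove disjoint red-extendable sets of size $s$ from $Y$ until fewer than $m$ vertices are left. This produces sets $S_1,\dots,S_{\ell'}$ with $\ell-m\leq\ell'\leq\ell$. Split the $\ell' r$ smallest elements of $X$ into sets $T_1,\dots,T_{\ell'}$ of size $r$, and call each $S_i\cup T_i$ a \emph{block}. Call the other vertices of $X$ \emph{discarded}. They form at most an $\epsilon$ proportion of $X$. Since they are its largest elements, at most $\epsilon|X\cap[n]|$ of them lie in $[n]$, for every $n$. After doing this in every bipartite component, at most $\epsilon n$ vertices of $[n]$ are discarded.

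Now fix $n$ satisfying \eqref{missed}. We call the following sets \emph{seeds}:
\begin{itemize}
\item the blocks that meet $[n]$;
\item the red cliques in the partition of $P_B$ that meet $[n]$;
\item the singletons $\{v\}$, where $v\in(V_R\cup P_R)\cap[n]$ lies in no block.
\end{itemize}
There are finitely many seeds, and they are pairwise disjoint. We extend them one at a time to red copies of $F$, adding only vertices that are in no seed and have not been used before.

A red clique of size $k$ already carries a copy of $F$. A singleton lies in an infinite red clique by \ref{pa}, and we add $k-1$ new vertices of that clique. For a block $S\cup T$, map $I$ onto $T$, map $N(I)$ onto $S$, and map the rest of $F$ to new vertices of an infinite red clique containing $S$. The edges of $F$ that meet $I$ go to edges between $T$ and $S$, and all other edges go into the clique, so this copy is red.

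We have built a red $F$-tiling. A vertex of $[n]$ that it misses lies in $Z$, lies in $V_B\setminus V(W)$, or is discarded. Hence the tiling covers at least $(d-2\epsilon)n-|Z|$ vertices of $[n]$. Since $\epsilon$ was arbitrary, Lemma~\ref{glue} gives a monochromatic $\omega\cdot F$ of upper density at least $d$. The equality $\rho(\omega\cdot F)=d$ now follows from Theorem~\ref{previous}\ref{oldupp}.
\end{proof}

\section{Proof of Theorem \ref{mainf}}

In view of \eqref{func}, it suffices to show that $f(\lambda)\geq\varphi(\lambda)$ for $\lambda>0$. Throughout this section $\lambda>0$ is fixed and $\gamma=\frac{\lambda-1}{\lambda+1}$. We will replace the function $g$ of Definition~\ref{deff} by two sequences, and retain only one property of them.

\begin{defi}
Two non-decreasing sequences $a_1,a_2,\dots$ and $b_1,b_2,\dots$ of non-negative reals, of the same finite or infinite length, are compatible if for all indices $i$ and $j$,
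\begin{equation}\label{compat}
\lambda a_i\geq j+b_j\qquad\text{or}\qquad\lambda b_j\geq i+a_i.
\end{equation}
\end{defi}

Condition \eqref{compat} says that certain rectangles do not overlap. Adding up their areas, as in the geometric proof of Young's inequality, gives the following quadratic inequality.

\begin{lemma}\label{area}
Let $a_1,\dots,a_n$ and $b_1,\dots,b_n$ be compatible, with $\lambda b_n=n+a_n$. Put $S_0=0$, $S_i=a_i+b_i$ for $1\leq i\leq n$, and $J_i=S_{i+1}-S_i$. Then
\[n^2+\sum_{i=0}^{n-1}(2i-J_i)J_i\leq\gamma\,(n+S_n)^2.\]
\end{lemma}

\begin{proof}
For $1\leq i,j<n$ consider the open, possibly empty, rectangles
\[P_i=(0,\,i+a_i)\times(\lambda a_i,\,\lambda a_{i+1}),\qquad Q_j=(\lambda b_j,\,\lambda b_{j+1})\times(0,\,j+b_j).\]
By monotonicity the $P_i$ are pairwise disjoint, and so are the $Q_j$. A point of $P_i\cap Q_j$ would give $\lambda b_j<i+a_i$ and $\lambda a_i<j+b_j$, contrary to \eqref{compat}.

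All of these rectangles lie in $(0,n+a_n)\times(0,\lambda a_n)$. This is clear for $P_i$. If $Q_j$ is non-empty, then $\lambda b_j<\lambda b_{j+1}\leq n+a_n$, and so \eqref{compat} with $i=n$ yields $j+b_j\leq\lambda a_n$, as needed.

Set $a_0=b_0=0$, $\Delta a_i=a_{i+1}-a_i$ and $\Delta b_i=b_{i+1}-b_i$. Comparing areas and dividing by $\lambda$, we get
\[\sum_{i=0}^{n-1}\big((i+a_i)\Delta a_i+(i+b_i)\Delta b_i\big)\leq a_n(n+a_n).\]
We have $2a_i\Delta a_i=a_{i+1}^2-a_i^2-(\Delta a_i)^2$, and likewise for $b$. Also $(\Delta a_i)^2+(\Delta b_i)^2\leq J_i^2$. Doubling the last display therefore gives
\[\sum_{i=0}^{n-1}(2i-J_i)J_i+a_n^2+b_n^2\leq2a_n(n+a_n).\]
So the left-hand side in the statement is at most $(n+a_n)^2-b_n^2=(\lambda^2-1)b_n^2$. This equals $\gamma(n+S_n)^2$, because $n+S_n=(\lambda+1)b_n$.
\end{proof}

We apply Lemma~\ref{area} at the indices $n$ where $\min\{a_n,b_n\}/n$ is close to its lower limit. This choice limits the size of the earlier jumps $J_i$. Define
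\[K(\lambda)=\begin{cases}\left(\sqrt{\lambda+1}-1\right)^{-2}&\text{if }0<\lambda<3,\\[1mm] 2/(\lambda-1)&\text{if }\lambda\geq3.\end{cases}\]

\begin{lemma}\label{growth}
Any two compatible infinite sequences satisfy
\[\limsup_{i\to\infty}\frac{a_i+b_i}{i}\geq K(\lambda).\]
\end{lemma}

\begin{proof}
We may assume that the upper limit is finite. Let $\kappa$ be any real number larger than it. We will show that $\kappa\geq K(\lambda)$.

Let $m_i=\min\{a_i,b_i\}$ and $\sigma_i=m_i+(i+m_i)/\lambda$. For $j=i$, either alternative in \eqref{compat} implies
\begin{equation}\label{diag}
\lambda\max\{a_i,b_i\}\geq i+m_i.
\end{equation}
Thus $i/\lambda\leq\sigma_i\leq a_i+b_i$, and $\sigma=\liminf\sigma_i/i$ is positive and finite. From now on $n$ tends to infinity along a sequence on which $\sigma_n/n\to\sigma$. By passing to a subsequence and using the symmetry between $a$ and $b$, we may assume that $a_n\leq b_n$ for all these $n$.

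Given such an $n$, truncate the second sequence by setting $b_j'=\min\{b_j,(n+a_n)/\lambda\}$ for $j\leq n$. The sequences $a_1,\dots,a_n$ and $b'_1,\dots,b'_n$ are compatible: if $b_j'\neq b_j$, then $\lambda b_j'=n+a_n\geq i+a_i$ for all $i\leq n$. Moreover $\lambda b_n'=n+a_n$ by \eqref{diag}. So Lemma~\ref{area} applies to them, with $S_i=a_i+b_i'$.

We have $S_n=\sigma_n$. For $1\leq i\leq n$, both $a_i+b_i$ and $a_i+(n+a_n)/\lambda$ are at least $\sigma_i$, and hence $\sigma_i\leq S_i\leq a_i+b_i$. These two bounds do not depend on $n$. By the choice of $\sigma$ and $\kappa$ it follows that, uniformly over $0\leq i<n$,
\begin{equation}\label{sandwich}
\sigma i-o(n)\leq S_i\leq S_{i+1}\leq\kappa i+o(n).
\end{equation}

Let
\[c=\frac1\kappa\quad\text{if }\kappa\leq1,\qquad\qquad c=\frac{2-\kappa+\sigma}{\kappa+\sigma}\quad\text{if }\kappa>1.\]
We claim that, uniformly over $0\leq i<n$,
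\begin{equation}\label{step}
(c+1)S_{i+1}+(c-1)S_i\leq2i+o(n).
\end{equation}
If $\kappa\leq1$, then $c\geq1$, so by \eqref{sandwich} the left-hand side is at most $2c\kappa i+o(n)=2i+o(n)$. If $\kappa>1$, then by \eqref{sandwich} it is
\[\frac{2(1+\sigma)S_{i+1}-2(\kappa-1)S_i}{\kappa+\sigma}\leq\frac{2(1+\sigma)\kappa-2(\kappa-1)\sigma}{\kappa+\sigma}\,i+o(n)=2i+o(n).\]

Inequality \eqref{step} can be rewritten as $2i-J_i\geq c(S_{i+1}+S_i)-o(n)$. Multiply it by $J_i=S_{i+1}-S_i\geq0$ and sum over $i$. Since $\sum J_i=S_n=O(n)$, the result is
\[\sum_{i=0}^{n-1}(2i-J_i)J_i\geq cS_n^2-o(n^2).\]
Inserting this in Lemma~\ref{area}, dividing by $n^2$ and taking the limit, we obtain
\begin{equation}\label{key}
1+c\sigma^2\leq\gamma(1+\sigma)^2.
\end{equation}

Suppose first that $\kappa\leq1$. By the Cauchy--Schwarz inequality and \eqref{key},
\[(1+\sigma)^2\leq(1+\kappa)\left(1+\frac{\sigma^2}{\kappa}\right)\leq(1+\kappa)\,\gamma\,(1+\sigma)^2.\]
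Hence $\gamma\geq1/(1+\kappa)\geq1/2$. This forces $\lambda\geq3$, and gives $\kappa\geq1/\gamma-1=2/(\lambda-1)=K(\lambda)$.

Suppose now that $\kappa>1$. If $\lambda\geq3$, then $K(\lambda)\leq1$ and we are done, so let $\lambda<3$. Since $1-\gamma=2/(\lambda+1)$, inequality \eqref{key} gives
\[\frac{2(1+\sigma)^2}{\lambda+1}\leq(1+\sigma)^2-1-c\sigma^2=\frac{2\kappa\sigma(1+\sigma)}{\kappa+\sigma}.\]
Rearranging and using the Cauchy--Schwarz inequality once more,
\[\lambda+1\geq\left(1+\frac1\sigma\right)\left(1+\frac\sigma\kappa\right)\geq\left(1+\frac1{\sqrt\kappa}\right)^2,\]
which is to say that $\kappa\geq(\sqrt{\lambda+1}-1)^{-2}=K(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainf}]
Let $w=2\lambda/(1+\lambda)$, and let $g$ be 1-Lipschitz with $g(0)=0$. We claim that
\begin{equation}\label{hbound}
\limsup_{t\to\infty}\frac{\Gamma^+_\gamma(g,t)+\Gamma^-_\gamma(g,t)}{t}\geq\frac{2+(1+\lambda)K(\lambda)}{w}.
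\end{equation}
Both $\Gamma^\pm_\gamma(g,t)$ are non-decreasing in $t$, so we may assume that they are always finite. The functions $u(x)=(x+g(x))/2$ and $v(x)=(x-g(x))/2$ are non-negative and non-decreasing, and
\[\gamma x+g(x)=w\left(u(x)-\frac{v(x)}{\lambda}\right),\qquad\gamma x-g(x)=w\left(v(x)-\frac{u(x)}{\lambda}\right).\]
For $i\in\N$ let
\[x_i=\Gamma^+_\gamma(g,wi),\qquad y_i=\Gamma^-_\gamma(g,wi),\qquad a_i=\frac{v(x_i)}\lambda,\qquad b_i=\frac{u(y_i)}\lambda.\]
All four sequences are non-negative and non-decreasing. By continuity, the inequalities defining $x_i$ and $y_i$ hold with equality at these points, so $u(x_i)=i+a_i$ and $v(y_i)=i+b_i$. If $x_i\geq y_j$, then $\lambda a_i=v(x_i)\geq v(y_j)=j+b_j$. Otherwise $\lambda b_j=u(y_j)\geq u(x_i)=i+a_i$. Thus $(a_i)$ and $(b_i)$ are compatible. As $u(x)+v(x)=x$, we have
\[x_i+y_i=2i+(1+\lambda)(a_i+b_i),\]
and \eqref{hbound} follows from Lemma~\ref{growth}.

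The right-hand side of \eqref{hbound} is therefore a lower bound on $h(\gamma)$. Consequently
\[\frac{2\lambda}{(1+\lambda)^2}h(\gamma)+\frac{2\lambda}{1+\lambda}\geq\frac{2}{1+\lambda}+K(\lambda)+\frac{2\lambda}{1+\lambda}=2+K(\lambda),\]
and $f(\lambda)\geq1-1/(2+K(\lambda))$. For $\lambda\geq3$ this bound is $(\lambda+1)/(2\lambda)$. For $\lambda<3$ we have $K(\lambda)=(\lambda+2+2\sqrt{\lambda+1})/\lambda^2$, and the bound is
\[1-\frac{\lambda^2}{2\lambda^2+\lambda+2+2\sqrt{\lambda+1}}=1-\frac{2\lambda^2+\lambda+2-2\sqrt{\lambda+1}}{4\lambda^2+4\lambda+9}.\]
In both cases it equals $\varphi(\lambda)$.
\end{proof}

\section{Open problems}

The formula in Theorem~\ref{mainfac} also makes sense for an infinite, locally finite graph $F$, if $\lambda(F)$ is defined as an infimum over finite independent sets. In that generality it is false.

\begin{prop}\label{infinite}
There is a connected, locally finite graph $F$ with $\rho(\omega\cdot F)\leq3/4<f(\lambda(F))$.
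\end{prop}

\begin{proof}
Let $F$ consist of an independent set $L_0$ of size $2$ and cliques $L_i$ of size $3\cdot2^{i-1}$ for $i\geq1$, with all edges between $L_i$ and $L_{i+1}$ for every $i\geq0$. Note that $|L_{i+1}|-1=|L_0|+\dots+|L_i|$. The set $L_0$ shows that $\lambda(F)\leq3/2$. Since $f=1-1/(2+K)$ is decreasing, $f(\lambda(F))\geq(16+\sqrt{10})/24>3/4$.

Color the odd integers red and the even integers blue. Let $n_0=0$ and $n_j=(j+1)!$ for $j\geq1$, and split $\N$ into the intervals $A_j=(n_{j-1},n_j]$. An edge joining two vertices of the same color in the same interval receives the opposite color. Every other edge receives the color of its smaller endpoint.

Let $H$ be a red copy of $\omega\cdot F$; the blue case is analogous. Let $D_j$ be the set of blue vertices of $H$ in $A_j$. For a component of $H$ that meets $D_j$, let $L_i$ be its last layer that does so. The vertices of $L_{i+1}$ are outside $D_j$ and are joined in red to a vertex of $D_j$, so they are red vertices of $[n_j]$. They form a red clique, so at most one of them lies in $A_j$. Thus the component has at least $|L_{i+1}|-1$ red vertices in $[n_{j-1}]$, and at most that many vertices in $D_j$. Summing over the components, $|D_j|\leq n_{j-1}/2$.

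For $n\in A_j$, the number of blue vertices of $H$ in $[n]$ is therefore at most
\[\tfrac12\min\{n_{j-1},\,n-n_{j-1}+1\}+\sum_{i<j}|D_i|\leq\frac n4+o(n).\]
Adding the red vertices gives $\bar d(H)\leq3/4$.
\end{proof}

\begin{ques}
Which infinite, locally finite graphs $F$ satisfy $\rho(\omega\cdot F)=\varphi(\lambda(F))$?
\end{ques}

Our arguments are specific to two colors. With more colors, an edge between two vertex classes may have a color that belongs to neither class, and this situation is not covered by Lemma~\ref{blackbox}.

\begin{ques}
Given a finite graph $F$ and $q\geq3$, what upper density of a monochromatic $\omega\cdot F$ can be guaranteed in every $q$-coloring of $E(K_\N)$?
\end{ques}

\end{document}
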